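\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\tr}[1]{\lVert #1\rVert}
\newcommand{\re}[1]{\langle #1\rangle}
\newcommand{\tot}{{\textstyle\int}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Law}{\mathsf{Law}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\Map}{\operatorname{Map}}

\title[Laws and Homotopy Types in Univalent Universes]{Laws and Homotopy Types in a Hierarchy\\ of Univalent Universes}
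\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraus and Sattler proved in Martin-L\"of type theory with univalence that the universe $\UU_n$ is not an $n$-type. In the same theory, we show that two maps from a finite complex to a simply connected finite complex act provably differently on $\UU_n$ if and only if they differ after $(n+1)$-truncation. In particular, $\UU_n$ detects every non-zero element of $\pi_{n+1}(S^k)$. We also construct in $\UU_n$ every simply connected $n$-truncated space with finitely generated homotopy groups.

If propositional truncation is added to the theory, our construction gives all truncated pushouts, with optimal bounds on the universe level.
\end{abstract}

\maketitle

\section{Introduction}

Univalence turns the two permutations of the booleans into two different loops in the lowest universe, so $\UU_0$ is not a set. Kraus and Sattler~\cite{KS} extended this to every dimension. Without higher inductive types or truncations, they proved that $\UU_n$ is not an $n$-type, and that it contains a \emph{strict} $n$-type, one which is not an $(n-1)$-type. These numbers cannot be improved, since there is a model in which every type in $\UU_n$ is $n$-truncated~\cite[Section~2.3]{BBGS}.

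Their theorem says that $\UU_n$ violates one particular law, namely that every $(n+1)$-sphere can be filled. There are many weaker laws. Each class in $\pi_m(S^k)$ determines an operation from $k$-loops to $m$-loops (see~\cite{Uemura}), and one can ask whether it vanishes on $\UU_n$. The same can be asked about Whitehead products, or about any equation between composites of higher paths. Similarly, once we know that $\UU_n$ contains some strict $n$-type, we would like to know which ones it contains.

Later work has supplied particular examples. Kraus~\cite{thesis} gives further strict $n$-types with controlled loop spaces. Assuming propositional truncation, Bezem, Buchholtz, Grayson and Shulman~\cite{BBGS} prove that the type of $\Z$-torsors is a circle, and they point out that the $2$-sphere cannot be constructed. Buchholtz, Christensen, Flaten and Rijke~\cite{BCFR} and W\"arn~\cite{WarnEM} build all Eilenberg--Mac\,Lane types from univalence and truncation. With an impredicative universe, Awodey, Frey and Speight~\cite{AFS} encode the circle and the $1$-truncation.

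In this article, we answer both questions in the simply connected case, in exactly the theory of~\cite{KS}. Let $f,g:J\to K$ be maps of finite complexes, with $K$ simply connected. We show that the theory refutes the equation
\[
 \textstyle\prod_{h:\UU_n^K}\; f^*h=g^*h
\]
\emph{if and only if} $f$ and $g$ are not homotopic in the $(n+1)$-truncation of $K$. For arbitrary finite complexes, every law with a $\pi$-finite $(n+1)$-truncated counterexample is refutable for $\UU_n$ (Theorem~\ref{thm:laws}). The theorem of Kraus and Sattler concerns the single class $\mathrm{id}\in\pi_{n+1}(S^{n+1})$. We also show that the strict $n$-type in $\UU_n$ can be prescribed: it can be any simply connected strict $n$-type with finitely generated homotopy groups, and virtually polycyclic fundamental groups are allowed too (Theorem~\ref{thm:real}).

Both results rest on a construction of truncated pushouts. With propositional truncation, it applies to all spans, and its universal property holds in all universes (Theorem~\ref{thm:push}). Thus, although the $2$-sphere cannot be constructed, each of its truncations can.

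\paragraph{Contents}
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:first} explains the plan in the lowest dimension. Section~\ref{sec:small} develops criteria for a type to have a copy in a given universe. Truncated pushouts are constructed in Section~\ref{sec:push}. In Sections~\ref{sec:spaces} and~\ref{sec:laws}, we compare them with classical spaces and prove the main results. Section~\ref{sec:concl} discusses their limits.

\paragraph{Sources of the method}
We use the description of path spaces by Kraus and von Raumer~\cite{KvR} and W\"arn's zigzag construction~\cite{WarnZ}. These authors analyse a pushout that is assumed to exist. We use their descriptions to create it, as a type of generalized torsors in the spirit of~\cite{BBGS}. Our size estimates are analogues, without pushouts, of results of Rijke~\cite{Rijke} and Christensen~\cite{Chr}. To dispense with propositional truncation, we borrow the idea of the canonical topology from sheaf theory and an argument on universes of modal types from~\cite{RSS}.

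\paragraph{On external parameters}
Universe levels, the number $n$, and all spaces belong to the metatheory, which is classical set theory. A statement about all types is a schema with one instance for each universe level. Statements about models and unprovability assume countably many inaccessible cardinals. The proofs have not been formalized.

\section{Preliminaries}\label{sec:prelim}

Let $\TT$ be the theory of~\cite[Appendix~A.2]{HoTT} with univalence for each of the cumulative universes $\UU_0:\UU_1:\cdots$. Let $\TT^+$ be its extension by propositional truncations which preserve universe levels and eliminate into all propositions. We work in $\TT$ unless we say otherwise.

\paragraph{Subuniverses}
A \emph{subuniverse} of $\UU_k$ is a type $\VV\equiv\sum_{A:\UU_k}\varphi(A)$, where $\varphi$ is a family of propositions in $\UU_{k+1}$. It is \emph{closed} if it contains $\mathbf 1$ and is closed under $\Sigma$, $\Pi$ and path types. Its $n$-types form a subuniverse $\VV^{\le n}$, which is an $(n+1)$-type. A type is \emph{$\VV$-small} if it is equivalent to a member of $\VV$. By univalence, this is a proposition, and we replace small types by their copies without comment.

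\paragraph{Spans}
Let $S\equiv(A\xleftarrow{f}C\xrightarrow{g}B)$ be a span. Its \emph{vertices} are the elements of $A+B$, and its type of cocones in $Y$ is
\[
 Y^S\defeq\textstyle\sum_{u:A\to Y}\sum_{v:B\to Y}\prod_{c:C}u(fc)=v(gc).
\]
An \emph{$n$-pushout} of $S$ is an $n$-type $Q$ with a cocone that induces an equivalence $(Q\to Y)\simeq Y^S$ for every $n$-type $Y$.

\paragraph{Equivalences}
We use the descriptions of paths in $\Sigma$- and $\Pi$-types freely, as well as the following standard facts~\cite{HoTT,AKL,RSS}. None needs higher inductive types.
\begin{enumerate}[label=(E\arabic*),ref=E\arabic*]
\item\label{E:fib} A map of $\Sigma$-types lying over an equivalence is an equivalence if and only if it is one on every fibre. In particular, for $d:D(x)$, the transport maps $(x=z)\to D(z)$ are all equivalences if and only if $\sum_zD(z)$ is contractible.
\item\label{E:lim} Pullbacks can be pasted, and they commute with limits of towers. The limit of a tower is also the limit of its even terms, and of its odd terms. The limit of a tower of equivalences is its first term.
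\item\label{E:null} Call $Y$ \emph{$P$-null} if $\const:Y\to(P\to Y)$ is an equivalence. The $P$-null types include $\mathbf 1$ and are closed under $\Sigma$, path types, and products over arbitrary types.
\end{enumerate}

\paragraph{Spaces and models}
A \emph{space} is a homotopy type of the metatheory, and $\tau_nX$ is its $n$-truncation. A space has \emph{finite type} if it is equivalent to a CW complex with finite skeleta. It is \emph{$\pi$-finite} if it is truncated and has finitely many components and finite homotopy groups.

The \emph{simplicial model} interprets $\TT^+$, set quotients and excluded middle~\cite{KL,KLlem}. Keeping only the components of $k$-types in its $k$-th universe gives the \emph{truncated model} of the same principles~\cite{KS,BBGS}. There, $\UU_n$ is $(n+1)$-truncated.

\section{The First Universe and the Laws of Groups}\label{sec:first}

The following easy case is not needed later, but it shows what has to be done. Let $w$ be a non-trivial element of the free group on $r$ letters. Free groups are residually finite, so there are elements $g_1,\dots,g_r$ of a finite group $G$ with $w(g_1,\dots,g_r)\ne1$. Regard $G$ as a finite type. By univalence, translation by $g_i$ is a loop $p_i:G=_{\UU_0}G$. Transport along $w(p_1,\dots,p_r)$ moves the unit of $G$. Hence $\TT$ refutes the law $w=\mathsf{refl}$ for the loops of $\UU_0$.

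Homotopically, we have taken the counterexample $BG$ and mapped it to $\UU_0$ by $x\mapsto(x_0=x)$. To repeat this with an $(n+1)$-truncated counterexample $X$, we need three things. We must construct $X$ as a type, show that its path types are $\UU_n$-small, and prove inside the theory that it is still a counterexample. We start with the questions of size.

\section{Small Types}\label{sec:small}

\subsection{Products over large types}

A product of truncated types can be small even though its index type is not known to be small.

\begin{lemma}\label{lem:prod}
Let $\VV$ be a closed subuniverse, $X$ a type, and $F:X\to\VV$ a family such that $\sum_xF(x)$ is $\VV$-small. Suppose that $(F(x)\to R)\to R$ for every $x$ and every proposition $R$ in $\VV$. Then $\prod_xY(x)$ is $\VV$-small for every $Y:X\to\VV^{\le m}$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=-2$ is trivial. For $m\ge-1$ and $g:F(x)\to Y(x)$, let $Y'(x,g)$ be the fibre over $g$ of $\const:Y(x)\to(F(x)\to Y(x))$. It belongs to $\VV$.

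We claim that it is an $(m-1)$-type. This claim is a proposition in $\VV$, so we may assume $u:F(x)$. Evaluation $e$ at $u$ is a retraction of $\const$. Therefore $Y'(x,g)$ is a fibre of a map from the contractible type $\fib_{e\circ\const}(gu)$ to the $m$-type $\fib_e(gu)$. It is thus a path type of an $m$-type, as claimed. Now
\[
 \textstyle\prod_xY(x)\;\simeq\;\prod_x\sum_gY'(x,g)\;\simeq\;
 \sum_{G:\prod_x(F(x)\to Y(x))}\prod_xY'(x,G(x)).
\]
The type of $G$ is a product over $\sum_xF(x)$, so it is small. The second component is small by induction.
\end{proof}

\subsection{A substitute for truncation}

\begin{definition}
A \emph{regular hierarchy} is a sequence of closed subuniverses $\VV_k$ of $\UU_k$ with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item $\VV_0$ contains $\N$, and $\VV_{k+1}$ contains $\VV_k$ and all members of $\VV_k$.
\item For each $F$ in $\VV_k$, there are a proposition $\tr F$ in $\VV_k$ and a map $F\to\tr F$ such that $(F\to R)\to(\tr F\to R)$ for all propositions $R$ in all $\VV_l$.
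\end{enumerate}
\end{definition}

Each $\VV_k$ then contains $\mathbf 0\simeq(0=1)$ and $\mathbf 2\simeq\sum_{j:\N}(j^2=j)$, so it is closed under coproducts. In $\TT^+$, the universes themselves form a regular hierarchy. In $\TT$, the following auxiliary construction serves instead.

\begin{lemma}\label{lem:reg}
In $\TT$, there is a regular hierarchy. Under excluded middle, its $k$-th member consists of all $k$-types in $\UU_k$.
\end{lemma}

\begin{proof}
For $F:\UU_l$, consider the proposition
\[
 [F]_l\defeq\textstyle\prod_{R:\UU_l^{\le-1}}(F\to R)\to R .
\]
It follows from $F$, so $[F]_l\times F\simeq F$. Lemma~\ref{lem:prod} therefore gives:
\begin{itemize}
\item[$(*)$] If $F:\UU_k$ and $k\le l$, then any product over $[F]_l$ of $m$-types in $\UU_k$ is $\UU_k$-small.
\end{itemize}
For $F,Y:\UU_l$ with $Y$ truncated, write $F\perp Y$ if $Y$ is $[F]_l$-null. By $(*)$, this is a $\UU_l$-small proposition.

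It does not depend on $l$. Indeed, put $P\defeq[F]_l$ and $P'\defeq[F]_{l+1}$, so that $P'\to P$. The proposition that $Y$ is $P'$-null is $\UU_l$-small by $(*)$. It follows from $F$, hence from $P$. We obtain equivalences $(P\to Y)\simeq(P\to P'\to Y)\simeq(P'\to Y)$ which commute with $\const$.

We define $\VV_k$ by recursion. The only \emph{test} of level $0$ is $\N$. The tests of level $k+1$ are $\VV_k$ and its members. Call $F:\UU_k$ \emph{$k$-dense} if $F\perp Y$ for all tests $Y$ of level $k$. Let $\VV_k$ consist of the $k$-types $Y:\UU_k$ such that $F\perp Y$ for all $k$-dense $F:\UU_k$. Inductively, the tests of level $k$ are $k$-types in $\UU_k$, indexed by a type in $\UU_k$. Thus they belong to $\VV_k$, which proves (R1). By~(\ref{E:null}), $\VV_k$ is closed.

For $F$ in $\VV_k$, let $\tr F$ be the $\UU_k$-small proposition that $F$ is $k$-dense. It follows from $F$. If $F'$ is $k$-dense, all tests of level $k$ are $[F']_k$-null. The proposition $\tr F$ is built from these tests by the operations in~(\ref{E:null}), so it is $[F']_k$-null as well. Hence $\tr F$ lies in $\VV_k$.

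Next, a $k$-dense $F$ is $(k+1)$-dense. We only have to show $F\perp\VV_k$. Put $P\defeq[F]_{k+1}$. For $Y:P\to\VV_k$, the product $\prod_pY(p)$ has a copy in $\VV_k$, by $(*)$ and~(\ref{E:null}). By univalence, this operation is inverse to $\const:\VV_k\to(P\to\VV_k)$. For a constant family we have $(P\to Y)\simeq Y$, because $F\perp Y$. For any family and any $p':P$ we have $\prod_pY(p)\simeq Y(p')$, because $P$ is then contractible.

Now let $R$ be a proposition in $\VV_l$, where we may take $l\ge k$, and assume $F\to R$ and $\tr F$. Then $F$ is $l$-dense, so $R$ is $[F]_l$-null. Since $[F]_l\to R$, we get $R$. This proves (R2).

Finally, a $k$-dense type $F$ is not empty, since $F\perp\N$. Under excluded middle, $[F]_k$ is then true, and all types are $[F]_k$-null.
\end{proof}

From now on, we fix a regular hierarchy and call the members of the $\VV_k$ \emph{admissible}. \emph{Until the end of Section~\ref{sec:zig}, all types are admissible}, including the targets in the definition of an $n$-pushout. Images, surjections and connectedness are defined using (R2). We say \emph{$k$-small} for $\VV_k$-small, and \emph{locally $k$-small} if all path types are $k$-small. By (R1), these are admissible propositions, so we may eliminate truncations into them.

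The set truncation $\tr X_0$ of $X:\VV_l$ is, as usual, the image of $x\mapsto\lambda y.\tr{x=y}$ in $X\to\VV_l^{\le-1}$; compare~\cite[Section~6.10]{HoTT}. It is a set in $\VV_{l+1}$ with a surjection $x\mapsto|x|$ such that $(|x|=|y|)\simeq\tr{x=y}$.

\begin{lemma}\label{lem:yon}
A locally $k$-small $(n+1)$-type $X$ embeds in $X\to\VV_k^{\le n}$. If $X$ is also pointed and connected, then it is $(k+1)$-small.
\end{lemma}

\begin{proof}
Consider the Yoneda map $x\mapsto\lambda z.(x=z)$. By~(\ref{E:fib}), its fibre over $D$ is $(\sum_zD(z))\times\mathsf{isContr}(\sum_zD(z))$, a proposition. If $X$ is connected with point $x_0$, apply Lemma~\ref{lem:prod} to $\VV_{k+1}$ and $F(x)\defeq(x_0=x)$. It shows that $X\to\VV_k^{\le n}$ is $(k+1)$-small. The embedding identifies $X$ with the component of a point of this type, which is again $(k+1)$-small.
\end{proof}

\subsection{Thin types}

Fix $\eps\in\{0,1\}$ such that the following holds.
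\begin{itemize}
\item[(Q)] A locally $0$-small set is $\eps$-small if it admits a surjection from an $\eps$-small type.
\end{itemize}
We can always take $\eps=1$. Indeed, for a surjection $q:A\to X$, the embedding $x\mapsto\lambda a.(qa=x)$ identifies $X$ with the image of $A$ in $A\to\VV_0^{\le-1}$. We can take $\eps=0$ if $\VV_0$ \emph{has set quotients}, meaning that it is closed under effective quotients by its equivalence relations.

\begin{definition}
A type $X$ is \emph{overt} if $\tr{\sum_x\varphi(x)}$ is $0$-small for all $\varphi:X\to\VV_0^{\le-1}$. It is \emph{$0$-thin} if it is overt and $\tr X_0$ is $\eps$-small. It is \emph{$(j+1)$-thin} if it is $0$-thin and its path types are $j$-thin. It is \emph{thin} if it is $j$-thin for all $j:\N$.
\end{definition}

All of these are admissible propositions.

\begin{lemma}\label{lem:thin}
\leavevmode
\begin{enumerate}[label=(\alph*)]
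\item If $q:A\to X$ is surjective, $A$ is $0$-thin, and the path types of $X$ are overt, then $X$ is $0$-thin.
\item Thin types include the $0$-small types and are closed under $\Sigma$ and path types.
\item For $n\ge0$, every thin $n$-type is $(n+\eps)$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\tr{\sum_x\varphi(x)}\simeq\tr{\sum_a\varphi(qa)}$, so $X$ is overt. The set $\tr X_0$ is locally $0$-small and admits a surjection from $\tr A_0$, so (Q) applies.

(b) The claim on $0$-small types follows from (Q), and the claim on path types is immediate. Let $W\defeq\sum_{x:X}Y(x)$, with $X$ and all $Y(x)$ thin. The path types of $W$ are sums of the same kind, so it suffices to show that every such $W$ is $0$-thin. It is overt because
\[
 \textstyle\tr{\sum_w\varphi(w)}\simeq\bigl\lVert\sum_x\tr{\sum_y\varphi(x,y)}\bigr\rVert,
\]
and its path types are overt for the same reason. For $c:\tr X_0$, let $W_c$ be the subtype of $W$ over $c$. Then $\tr W_0\simeq\sum_c\tr{W_c}_0$. To prove that $\tr{W_c}_0$ is $\eps$-small, we may assume $c=|x|$. In that case $Y(x)\to W_c$ is surjective, and (a) applies.

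(c) For $n=0$, this holds by definition. For $n>0$, write a thin $n$-type $X$ as the sum of its components, indexed by the $\eps$-small set $\tr X_0$. Each component is locally $(n-1+\eps)$-small by induction. To prove it $(n+\eps)$-small, we may choose a point and apply Lemma~\ref{lem:yon}.
\end{proof}

\section{Truncated Pushouts}\label{sec:push}

We will obtain an $n$-pushout from its path types, and these from an infinite sequence of $(n-1)$-pushouts. Each of those is constructed in a higher universe than its input. Lemma~\ref{lem:thin} is what keeps the sequence in a single universe.

\subsection{Pushouts from free local systems}

Fix a span $S\equiv(A\xleftarrow{f}C\xrightarrow{g}B)$. A \emph{diagram} $H$ over $S$ consists of families $H_A,H_B,H_C$ over $A,B,C$ and maps
\[
 H_A(fc)\xleftarrow{\;l\;}H_C(c)\xrightarrow{\;r\;}H_B(gc)\qquad(c:C).
\]
We write $H(v)$ for its value at a vertex, and $\tot H$ for the span of total types. A \emph{local system} is a diagram in which all maps $l$ and $r$ are equivalences. By univalence, the local systems with values in a subuniverse $\VV$ form the type $\VV^S$.

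For a diagram $H$ and a local system $Z$, put $[H,Z]_A\defeq\prod_a(H_A(a)\to Z_A(a))$, and likewise for $B$ and $C$. The type of morphisms is the pullback
\[
 \Hom(H,Z)\defeq[H,Z]_A\times_{[H,Z]_C}[H,Z]_B
\]
of the maps $\alpha\mapsto l^{-1}\alpha l$ and $\beta\mapsto r^{-1}\beta r$. Put $\Sec(Z)\defeq\Hom(\mathbf 1,Z)$. By currying, $\Hom(H,Z)$ is the type of sections of the pullback of $Z$ to $\tot H$. The sections of the constant system with value $Y$ form the type $Y^S$.

\begin{definition}
Let $n\ge-1$. A local system $P$ of $(n-1)$-types is \emph{free on} $p:P(v)$ if evaluation at $p$ is an equivalence $\Hom(P,Z)\simeq Z(v)$ for every local system $Z$ of $(n-1)$-types.
\end{definition}

\begin{lemma}\label{lem:crit}
Suppose that for each vertex $v$ we have a local system $P_v:(\VV_k^{\le n-1})^S$ which is free on a point $p_v:P_v(v)$. Then $S$ has an $n$-pushout $Q$. Its cocone $q:A+B\to Q$ is surjective, and $(qw=qv)\simeq P_v(w)$.
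\end{lemma}

\begin{proof}
We first prove three facts about a system $P$ that is free on $p:P(v)$.

\emph{Step 1. If $Z$ is a local system of $(n-1)$-types over $\tot P$, evaluation $\Sec(Z)\to Z(v,p)$ is an equivalence.}
The types $Z'(w)\defeq\sum_{u:P(w)}Z(w,u)$ form a local system over $S$, and
\[
 \Hom(P,Z')\simeq\textstyle\sum_{\phi:\Hom(P,P)}\Sec(\phi^*Z).
\]
Evaluation at $p$ maps this type to $\sum_{u:P(v)}Z(v,u)$, over the evaluation map $\Hom(P,P)\to P(v)$. Both maps are equivalences by freeness. Apply~(\ref{E:fib}) at the identity of $P$.

\emph{Step 2. For every $n$-type $Y$, the map $\const:Y\to Y^{\int P}$ is an equivalence.}
Let $h$ be a cocone and $y:Y$. The types $Z_y(t)\defeq(y=h(t))$, related by concatenation with the paths of $h$, form a local system of $(n-1)$-types over $\tot P$. We have $(\const(y)=h)\simeq\Sec(Z_y)$. By Step~1, the fibre of $\const$ over $h$ is $\sum_y(y=h(v,p))$, which is contractible.

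\emph{Step 3. The system $P$ is free on every point $u:P(w)$.}
Step~2, applied to the $n$-types $\VV_l^{\le n-1}$, shows that every local system of $(n-1)$-types over $\tot P$ is constant. For a constant system, evaluation of sections at $(w,u)$ is a retraction of $\const$, so it is an equivalence by Step~2. Apply this to the systems pulled back from $S$.

Now define the $n$-type
\[
 Q\defeq\textstyle\sum_{P:(\VV_k^{\le n-1})^S}\tr{\sum_v P_v=P}.
\]
The conclusions of Steps~2 and~3 are propositions, so they hold for all $P:Q$.

For each vertex $w$, the type $\sum_{P:Q}P(w)$ is contractible. It contains $(P_w,p_w)$. Given two elements $(P,u)$ and $(P',u')$, Step~3 provides point-preserving morphisms in both directions and shows that their composites are identities. Univalence then gives $(P,u)=(P',u')$. In particular, $(P_w=P)\simeq P(w)$ by~(\ref{E:fib}).

Let $T$ be the span obtained by summing the spans $\tot P$ over $P:Q$. We have just shown that the projection $T\to S$ is an equivalence on each of the three components. The other projection is a cocone on $T$ in $Q$. For an $n$-type $Y$, it induces the map
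\[
 (Q\to Y)\longrightarrow\textstyle\prod_{P:Q}Y^{\int P}\simeq Y^T\simeq Y^S,
\]
which is an equivalence by Step~2. The resulting cocone on $S$ sends $w$ to $P_w$, so it is surjective.
\end{proof}

\subsection{The truncated zigzag}\label{sec:zig}

\begin{lemma}\label{lem:push}
For $n\ge-2$, every span of thin types has an $n$-pushout. This type is thin, and its cocone is surjective on vertices.
\end{lemma}

\begin{proof}
We use external induction on $n$, for all universe levels at once. For $n=-2$, take $\mathbf 1$; here the surjectivity clause is to be omitted, and the induction does not use it. Let $n\ge-1$, and choose $k\ge n+2$ such that $S$ lies in $\VV_k$. By induction and Lemma~\ref{lem:thin}(c), the thin types of $\VV_k$ are closed under $(n-1)$-pushouts.

They are therefore closed under $(n-1)$-truncated colimits of sequences $X_0\to X_1\to\cdots$. Namely, let $\sigma$ be the shift on $T\defeq\sum_jX_j$, and let $X_\infty$ be the $(n-1)$-pushout of $[\mathsf{id},\mathsf{id}],[\mathsf{id},\sigma]:T+T\to T$. For every $(n-1)$-type $Y$, we get
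\begin{equation}\label{eq:seq}
 (X_\infty\to Y)\simeq\textstyle\lim_j\,(X_j\to Y).
\end{equation}

We construct the free systems by a truncated form of the zigzag construction~\cite[Section~3]{WarnZ}. Given a diagram $H$ of thin types in $\VV_k$, define another such diagram $H'$ as follows. Put $H'_A\defeq H_A$ and $H'_C(c)\defeq H_A(fc)$, with the identity as left leg. Let $H'_B(b)$ be the $(n-1)$-pushout of the span of thin types
\[
 \textstyle\sum_{(c,e):\fib_g(b)}H_A(fc)\;\longleftarrow\;\sum_{(c,e):\fib_g(b)}H_C(c)\;\longrightarrow\;H_B(b)
\]
induced by $l$ and $r$. Its cocone supplies the right leg of $H'$ and a map of diagrams $H\to H'$. Let $Z$ be a local system of $(n-1)$-types. Taking the product over $b$ of the universal properties gives
\[
 [H',Z]_B\simeq[H',Z]_C\times_{[H,Z]_C}[H,Z]_B .
\]
By pasting pullbacks, restriction $\Hom(H',Z)\to\Hom(H,Z)$ is an equivalence. Exchanging $A$ and $B$ gives a second operation with the same property, which makes the right leg an identity.

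Let $v$ be a vertex, say $v:A$; the other case is symmetric. Define $H^0_A(a)\defeq(v=a)$, and let $H^0_B$ and $H^0_C$ be empty. Evaluation at $\mathsf{refl}$ gives $\Hom(H^0,Z)\simeq Z(v)$. By recursion on $\N$, apply the two operations alternately to obtain $H^0\to H^1\to\cdots$. Let $P_v$ be the diagram of pointwise truncated colimits, with the induced legs. By~\eqref{eq:seq} and~(\ref{E:lim}),
\[
 \Hom(P_v,Z)\simeq\textstyle\lim_j\Hom(H^j,Z)\simeq Z(v),
\]
and this composite is evaluation at the image $p_v$ of $\mathsf{refl}$.

The left leg of $H^j$ is an equivalence for odd $j$. By~\eqref{eq:seq} and~(\ref{E:lim}), the left leg of $P_v$ induces an equivalence on maps into any $(n-1)$-type. As a map between $(n-1)$-types, it is therefore an equivalence. The even $j\ge2$ give the same for the right leg. Thus $P_v$ is a local system, free on $p_v$.

Lemma~\ref{lem:crit} now gives the $n$-pushout $Q$. Each of its path types is merely equivalent to some $P_v(w)$, so it is thin. By Lemma~\ref{lem:thin}(a), applied to $A+B\to Q$, the type $Q$ is thin.
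\end{proof}

\subsection{The optimal universe level}

\begin{theorem}\label{thm:push}
In $\TT^+$, every span has an $n$-pushout, for each $n\ge-2$. For $n\ge0$, every $n$-type obtained from types in $\UU_0$ by truncated pushouts, $\Sigma$ and path types is $\UU_{n+1}$-small. It is $\UU_n$-small if $\UU_0$ has set quotients. Neither bound can be lowered for any $n$.
\end{theorem}

\begin{proof}
Take $\VV_k\defeq\UU_k$ in Lemmas~\ref{lem:thin} and~\ref{lem:push}. This gives the bounds, and existence for spans in $\UU_0$. For a span in $\UU_j$, shift all universe levels by $j$.

For the lower bounds, let $\Sigma_nX$ be the $n$-pushout of $\mathbf 1\leftarrow X\to\mathbf 1$. In the truncated model, which has set quotients, $\Sigma_n^{n+1}\mathbf 0$ is interpreted as $\tau_nS^n$. For $n\ge1$, this is not $\UU_{n-1}$-small.

For the first bound, we use Shulman's model in arrows of simplicial sets~\cite{Shulman}. A type is given by a base type $X$ and a family $X'$ over it, both in the simplicial model. The $k$-th universe has base $\UU_k$ and family $X\mapsto(X\to\UU_k)$. Restrict it to the components where $X$ is a $k$-type and $X'$ is a family of $(k-1)$-types.

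The families belonging to $\Sigma$-, $\Pi$- and path types are sums, products and path types of the given families. Coproducts inherit the given families, and $\mathbf 0$, $\mathbf 1$ and $\N$ have contractible families. So the type formers preserve the restricted universes. The $k$-th restricted universe has an $(k+1)$-truncated base and a $k$-truncated family, so it belongs to the next one. Univalence is inherited. All propositions are retained, and hence so are truncations. We thus have a model of $\TT^+$.

Every $n$-truncated type of the original model lies in some restricted universe. Hence $n$-pushouts are computed as in the $\infty$-category of arrows of spaces, that is, pointwise. The arrow $\emptyset\to*$ is a proposition $R$ in the lowest universe, and $\Sigma_n^{n+1}R$ is the arrow $\tau_nS^n\to*$. Its fibre is not $(n-1)$-truncated. So $\TT^+$ does not prove that $\Sigma_n^{n+1}R$ is $\UU_n$-small for all propositions $R:\UU_0$.
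\end{proof}

\section{Spaces as Types}\label{sec:spaces}

We return to $\TT$, with the hierarchy of Lemma~\ref{lem:reg} and $\eps=1$. Although we have no small set quotients, we will reach the level $\UU_n$ for the spaces that we need.

Inverting the equivalences in the category of contexts of $\TT$ gives a locally cartesian closed $\infty$-category $\CC$. Its objects are represented by closed types and its morphisms by functions, and two functions are homotopic exactly when they are provably equal. Finite limits and dependent products are given by their usual type-theoretic formulas. For these facts, see~\cite{AKL,Kap}.

Write $\Gamma Y\defeq\Map_\CC(\mathbf 1,Y)$. For a subuniverse $\VV$, taking fibres of the universal family maps $\Gamma\VV$ to the space of objects of $\CC$. On path spaces, this map is $\Gamma$ applied to $\mathsf{idtoeqv}$. By univalence, it is therefore the inclusion of the components of the $\VV$-small types; compare~\cite{GK}. Below, a property of a closed type is always meant to be provable in $\TT$.

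\begin{definition}
Let $m\ge0$. An \emph{$m$-realization} of a space $X$ is a closed admissible $m$-type $\re X_m$ with a map $X\to\Gamma\re X_m$ that induces
\[
 \Map_\CC(\re X_m,Y)\simeq\Map(X,\Gamma Y)
\]
for all closed admissible $m$-types $Y$. If the same data form an $m$-realization for all large $m$, we speak of a \emph{realization} $\re X$.
\end{definition}

By their universal properties, these are unique and functorial where they exist. A finite set is realized by the finite type of the same size.

\begin{lemma}\label{lem:cells}
A space $X$ of finite type has a thin $m$-realization for every $m\ge0$. Finitely many points of $X$ give a surjection from a finite type onto $\re X_m$. In the simplicial model, $\re X_m$ is interpreted as $\tau_mX$.
\end{lemma}

\begin{proof}
The spaces $\Gamma Y$ in the definition are $m$-truncated. So we may replace $X$ by its $(m+1)$-skeleton, which is built from $\emptyset$ and $*$ by finitely many homotopy pushouts. Applying $\Gamma$ to its universal property shows that an $m$-pushout of $m$-realizations is an $m$-realization of the homotopy pushout. The first two claims thus follow from Lemma~\ref{lem:push} by induction. In the simplicial model, all truncated types are admissible by Lemma~\ref{lem:reg}. Hence $m$-pushouts are interpreted as $m$-truncated homotopy pushouts, and the same induction gives the last claim.
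\end{proof}

In particular, $\re X_m$ is connected if $X$ is.

\begin{lemma}[descent]\label{lem:desc}
Let $E\to X$ be a map of spaces, with $X$ of finite type. Suppose that its homotopy fibres $E_x$ are realized by $k$-small $(m-1)$-types. Then the functor $x\mapsto\re{E_x}$ extends uniquely to a family $D:\re X_m\to\VV_k^{\le m-1}$, and $\sum_zD(z)\to\re X_m$ is the $m$-realization of $E\to X$.
\end{lemma}

\begin{proof}
The functor is a map $X\to\Gamma(\VV_k^{\le m-1})$. Since $\VV_k^{\le m-1}$ is an admissible $m$-type, it extends uniquely to $D$. The maps $E_x\to\Gamma\re{E_x}$ assemble to a map $E\to\Gamma(\sum_zD(z))$ over $X\to\Gamma\re X_m$.

If $W$ is a family of admissible $m$-types over $\re X_m$, then
\[
 \Gamma(\textstyle\prod_zW(z))\simeq\lim_{x\in X}\Gamma W(x).
\]
To see this, apply the universal property of $\re X_m$ to both ends of $\sum_zW(z)\to\re X_m$ and take fibres over the identity. For an admissible $m$-type $Y$ and $W(z)\defeq(D(z)\to Y)$, we obtain
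\begin{align*}
 \Map_\CC(\textstyle\sum_zD(z),Y)&\simeq\textstyle\lim_x\Map_\CC(\re{E_x},Y)\\
 &\simeq\textstyle\lim_x\Map(E_x,\Gamma Y)\simeq\Map(E,\Gamma Y).\qedhere
\end{align*}
\end{proof}

Recall that a group is virtually polycyclic if it has a finite subnormal series whose factors are finite or cyclic.

\begin{theorem}\label{thm:real}
Let $n\ge0$, and let $X$ be an $n$-truncated space with finitely many components, virtually polycyclic fundamental groups, and finitely generated higher homotopy groups. Then, in $\TT$, it has a realization $\re X:\UU_n$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\re X$ is an $n$-type, and it is locally $(n-1)$-small if $n\ge1$.
\item Its interpretation in the simplicial model is $X$.
\item If $X$ is not $(n-1)$-truncated, $\TT$ proves that $\re X$ is not an $(n-1)$-type.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a space \emph{$n$-good} if it has finite type and is realized by an $n$-small $n$-type that is locally $\max(n-1,0)$-small. Finite sets are $0$-good, and $n$-good spaces are $(n+1)$-good.

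\emph{Extensions.} If the base and all fibres of $E\to B$ are $n$-good, so is $E$. First, $E$ has finite type, since it is built from products of the cells of $B$ with the fibres. Next, the family $D:\re B\to\VV_n^{\le n}$ given by Lemma~\ref{lem:desc} for $m=n+1$ also serves for all larger $m$. So its total type realizes $E$. By Lemma~\ref{lem:cells}, each $D(z)$ is merely equal to one of finitely many $\re{E_b}$. The required bounds therefore hold for all $D(z)$, and they pass to the sum.

\emph{Deloopings.} Let $n\ge1$, and let $B$ be connected and of finite type. If $\Omega B$ is $(n-1)$-good, then $B$ is $n$-good. Indeed, apply Lemma~\ref{lem:desc} to $*\to B$, with any $m\ge n$. The total type of $D$ is contractible, so $\Omega\re B_m\simeq\re{\Omega B}$ by~(\ref{E:fib}). The connected type $\re B_m$ is thus a locally $(n-1)$-small $n$-type, and it is $n$-small by Lemma~\ref{lem:yon}. Being an $n$-type, it is also an $n$-realization. By uniqueness, it does not depend on $m$, so it realizes $B$.

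\emph{The circle} is $1$-good. Over the span $\mathbf 1\leftarrow\mathbf 2\to\mathbf 1$, consider the local system with value $\Z$ at both vertices, on which the two edges act by the identity and the successor. A morphism from it to a system with edge equivalences $\theta_0,\theta_1$ amounts to a sequence $(z_j)_{j:\Z}$ with paths $\theta_0z_{j+1}=\theta_1z_j$. By integer recursion, evaluation at $0$ is an equivalence. So the system is free on $0$ at either vertex. For every $m\ge1$, Lemma~\ref{lem:crit} gives $\Omega\re{S^1}_m\simeq\Z$, and we conclude as for deloopings. (This case is essentially~\cite{BBGS}.)

The spaces $K(G,1)$ for finite $G$, and $K(G,j)$ for cyclic $G$, have finite type. By the above, they are $1$-good and $j$-good, respectively. The Postnikov tower of $X$, refined by subnormal series of its homotopy groups, builds $X$ from these spaces and a finite set by finitely many extensions. So $X$ is $n$-good. This proves existence and (a), and (b) is part of Lemma~\ref{lem:cells}.

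Claim (c) is clear for $n=0$. For $n\ge1$, some $\pi_n(X,x)$ is non-trivial; let $G$ be the last non-trivial term of its series. Then $K(G,n)$ arises from $X$ by repeatedly taking a fibre of a map with $n$-good base and fibres. By Lemma~\ref{lem:desc}, the realizations are related in the same way. A fibre of a map from an $(n-1)$-type to an $n$-type is an $(n-1)$-type. So if $\re X$ is an $(n-1)$-type, then so is $\re{K(G,n)}$. But we have computed the $n$-fold loop space of the latter: it is $\Z$ or a finite type with at least two elements.
\end{proof}

In the situation of (c), the truncated model shows that no lower universe can be proved to contain $\re X$.

\begin{lemma}\label{lem:lex}
Realization, as a functor from $\pi$-finite spaces to $\CC$, preserves finite limits.
\end{lemma}

\begin{proof}
The $\pi$-finite spaces are closed under finite limits, and $\re *=\mathbf 1$. Given a pullback $E'=X'\times_XE$, consider the comparison map $\re{E'}\to\re{X'}\times_{\re X}\re E$ over $\re{X'}$. Let $x'\in X'$ have image $x\in X$. By Lemma~\ref{lem:desc}, the map on fibres over $x'$ is the equivalence $\re{E'_{x'}}\to\re{E_x}$. Finitely many such points cover $\re{X'}$, and being an equivalence is an admissible proposition. So the map is an equivalence on all fibres.
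\end{proof}

\section{The Laws of a Universe}\label{sec:laws}

For a finite complex $K$ and any closed type $Y$, let $Y^K$ be the limit in $\CC$ of the constant $K$-shaped diagram at $Y$. Concretely, it is an iterated $\Sigma$-type with a point of $Y$ for each vertex of $K$, a path for each edge, and so on. For example, $Y^{S^k}\simeq\sum_{y:Y}\Omega^k(Y,y)$. Neither this type nor the following definition refers to a regular hierarchy.

\begin{definition}
A \emph{law} is a map $i:K\to L$ of finite complexes that is surjective on components. We write $\Law_i(Y)$ for the type of sections of $i^*:Y^L\to Y^K$.
\end{definition}

Equations are a special case. For maps $f,g:J\to K$ of finite complexes, let $i$ be the map from $K$ to their homotopy coequalizer. Then $\Law_i(Y)\simeq\prod_{h:Y^K}(f^*h=g^*h)$.

\begin{lemma}\label{lem:transfer}
If $Y$ is a closed, admissible, locally $n$-small $(n+1)$-type, then
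\[
 \Law_i(\UU_n)\;\to\;\Law_i(\UU_n^{\le n})
 \qquad\text{and}\qquad
 \Law_i(\UU_n^{\le n})\;\to\;\Law_i(Y).
\]
\end{lemma}

\begin{proof}
Laws pass from $W$ to $A\to W$, since $(A\to W)^K\simeq(A\to W^K)$ naturally in $K$. They also pass to subtypes. Indeed, an embedding $W'\to W$ satisfies
\[
 (W')^L\simeq(W')^K\times_{W^K}W^L,
\]
and sections can be pulled back. This equivalence holds for spaces, because $i$ is surjective on components, and it follows in $\CC$ by applying representable functors. Finally, $\UU_n^{\le n}$ embeds in $\UU_n$, and $Y$ embeds in $Y\to\UU_n^{\le n}$ by Lemma~\ref{lem:yon}.
\end{proof}

We need one classical result, Sullivan's Hasse principle~\cite[Section~3, Theorem~3.2]{Sul}. Let $J$ be a finite complex, and let $X$ be simply connected with finitely generated homotopy groups. Then two maps $J\to X$ are homotopic if they become homotopic in the profinite completion of $X$. By the definition of that completion, this means that two non-homotopic maps remain non-homotopic after some map $X\to F$, where $F$ is connected and has finite homotopy groups. Truncating $F$ above the dimension of $J$, we may assume that it is $\pi$-finite.

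\begin{theorem}\label{thm:laws}
Let $n\ge0$. The following hold for the theory $\TT$, which has univalent universes but no truncations or higher inductive types.
\begin{enumerate}[label=(\alph*)]
\item Let $i:K\to L$ be a law. If some map from $K$ to a $\pi$-finite $(n+1)$-truncated space does not extend along $i$ up to homotopy, then $\neg\Law_i(\UU_n)$ is inhabited.
\item Let $f,g:J\to K$ be maps of finite complexes, with $K$ simply connected. Then
\[
 \neg\textstyle\prod_{h:\UU_n^K}\;f^*h=g^*h
\]
is inhabited if and only if $f$ and $g$ are not homotopic as maps to $\tau_{n+1}K$.
\end{enumerate}
Both statements also hold for $\UU_n^{\le n}$ in place of $\UU_n$.
\end{theorem}

\begin{proof}
Let $i:K\to L$ be a law. Suppose that we have maps $K\to X\to F$, where $X$ satisfies the hypotheses of Theorem~\ref{thm:real} for $n+1$, the space $F$ is $\pi$-finite, and the composite $u$ does not extend along $i$. We show that $\Law_i(\UU_n^{\le n})$, and hence $\Law_i(\UU_n)$, is refutable.

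By Lemma~\ref{lem:lex}, the fibre of $\re F^L\to\re F^K$ over the point given by $u$ realizes the space of extensions of $u$. It is therefore $\mathbf 0$. Now assume $\Law_i(\UU_n^{\le n})$. Theorem~\ref{thm:real} and Lemma~\ref{lem:transfer} give $\Law_i(\re X)$. So the point of $\re X^K$ given by $K\to X\to\Gamma\re X$ extends to $L$. Applying $\re X\to\re F$ to this extension yields an element of the empty fibre.

For (a), take $X=F$. For the ``if'' part of (b), take $X=\tau_{n+1}K$. Its homotopy groups are finitely generated by Serre's theorem, and the Hasse principle supplies $F$.

Conversely, suppose that $f$ and $g$ are homotopic in $\tau_{n+1}K$. In the truncated model, $\UU_n$ and $\UU_n^{\le n}$ are interpreted as an $(n+1)$-truncated space $W$. Since $W^{\tau_{n+1}K}\to W^K$ is an equivalence, the maps $f^*,g^*:W^K\to W^J$ are homotopic. The equation holds in the model, so $\TT$ does not refute it.
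\end{proof}

\begin{remark}
Part (a), for the law $S^{n+1}\to *$ and the space $K(\Z/2,n+1)$, gives the theorem of~\cite{KS} that $\UU_n$ is not an $n$-type. By part (b), a class $\alpha\in\pi_m(K)$ of a simply connected finite complex acts provably non-trivially on $\UU_n$ exactly when $\alpha\ne0$ and $m\le n+1$. For example, the Hopf operation and the Whitehead product of $2$-loops are non-trivial on $\UU_2$. The twelve elements of $\pi_6(S^3)$ give twelve provably distinct operations on $\UU_5$.
\end{remark}

\section{Concluding Remarks}\label{sec:concl}

Theorem~\ref{thm:laws}(b) is false for every $n$ if no condition is placed on the fundamental group. By the Novikov--Boone theorem, there is a finite connected $2$-complex $K$ whose fundamental group has unsolvable word problem. For a word $w$, let $f:S^1\to K$ represent $w$, and let $g$ be constant. These maps are homotopic in $\tau_{n+1}K$ exactly when $w=1$. The type in part (b) can be computed from $w$. If the equivalence held for $K$, enumerating derivations would enumerate the non-trivial words. The trivial words can be enumerated too, so the word problem would be solvable.

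In $\TT$, the universal properties of our pushouts and realizations refer to admissible targets. Removing that restriction requires propositional truncation, since a $(-1)$-pushout of $A\leftarrow\mathbf 0\to\mathbf 0$ is a truncation of $A$. Theorem~\ref{thm:push} says that nothing more is required: given univalent universes, all truncated pushouts exist if and only if propositional truncations do. As usual, the universal property gives dependent elimination into families of $n$-types, with computation rules that hold as paths. We do not claim judgmental computation rules.

\begin{thebibliography}{99}

\bibitem{AKL} J.~Avigad, K.~Kapulkin and P.~L.~Lumsdaine, \emph{Homotopy limits in type theory}, Math. Structures Comput. Sci. 25 (2015).

\bibitem{AFS} S.~Awodey, J.~Frey and S.~Speight, \emph{Impredicative encodings of (higher) inductive types}, LICS 2018. arXiv:1802.02820.

\bibitem{BBGS} M.~Bezem, U.~Buchholtz, D.~R.~Grayson and M.~Shulman, \emph{Construction of the circle in UniMath}, J. Pure Appl. Algebra 225 (2021). arXiv:1910.01856.

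\bibitem{BCFR} U.~Buchholtz, J.~D.~Christensen, J.~G.~T.~Flaten and E.~Rijke, \emph{Central H-spaces and banded types}, arXiv:2301.02636.

\bibitem{Chr} J.~D.~Christensen, \emph{Non-accessible localizations}, arXiv:2109.06670.

\bibitem{GK} D.~Gepner and J.~Kock, \emph{Univalence in locally cartesian closed $\infty$-categories}, Forum Math. 29 (2017).

\bibitem{Kap} K.~Kapulkin, \emph{Locally cartesian closed quasi-categories from type theory}, J. Topol. 10 (2017).

\bibitem{KL} K.~Kapulkin and P.~L.~Lumsdaine, \emph{The simplicial model of univalent foundations (after Voevodsky)}, J. Eur. Math. Soc. 23 (2021).

\bibitem{KLlem} K.~Kapulkin and P.~L.~Lumsdaine, \emph{The law of excluded middle in the simplicial model of type theory}, Theory Appl. Categ. 35 (2020).

\bibitem{thesis} N.~Kraus, \emph{Truncation levels in homotopy type theory}, Ph.D. thesis, University of Nottingham, 2015.

\bibitem{KvR} N.~Kraus and J.~von Raumer, \emph{Path spaces of higher inductive types in homotopy type theory}, LICS 2019.

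\bibitem{KS} N.~Kraus and C.~Sattler, \emph{Higher homotopies in a hierarchy of univalent universes}, ACM Trans. Comput. Log. 16(2) (2015), Article 18. arXiv:1311.4002.

\bibitem{Rijke} E.~Rijke, \emph{The join construction}, arXiv:1701.07538.

\bibitem{RSS} E.~Rijke, M.~Shulman and B.~Spitters, \emph{Modalities in homotopy type theory}, Log. Methods Comput. Sci. 16(1) (2020).

\bibitem{Shulman} M.~Shulman, \emph{Univalence for inverse diagrams and homotopy canonicity}, Math. Structures Comput. Sci. 25 (2015).

\bibitem{Sul} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974), 1--79.

\bibitem{Uemura} T.~Uemura, \emph{Homotopies for free!}, arXiv:1701.07937.

\bibitem{HoTT} The Univalent Foundations Program, \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}, Institute for Advanced Study, 2013.

\bibitem{WarnEM} D.~W\"arn, \emph{Eilenberg--MacLane spaces and stabilisation in homotopy type theory}, arXiv:2301.03685.

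\bibitem{WarnZ} D.~W\"arn, \emph{Path spaces of pushouts}, arXiv:2402.12339.

\end{thebibliography}

\end{document}
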